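\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={15cm,22cm}]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frc}{\mathfrak{c}}
\newcommand{\frm}{\mathfrak{m}}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
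\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}
\newcommand{\hvol}{\widehat{\operatorname{vol}}}

\title{Moving valuations and semicontinuity of the normalized volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chi Li conjectured that the normalized volume is lower semicontinuous on the space of valuations centered at a klt singularity. We prove that this is true in dimension at most two, and false at every klt singularity of higher dimension.

We also locate the failure. Under a bound on the log discrepancy, the volume is continuous exactly at the valuations with trivial residue field extension. The normalized volume is lower semicontinuous at a valuation exactly when that valuation satisfies a limiting form of K-semistability, which we make explicit for cones over Fano varieties.
\end{abstract}

\section{Introduction}

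The local theory of K-stability studies a singularity by minimizing a function on a space of valuations. The topology of this space is weak, since a neighborhood controls the values of only finitely many functions. This provides many compact sets. However, the function to be minimized depends on all the valuation ideals at once, and it is not clear how it behaves under limits. This paper determines that behavior.

Let $x\in(X,\Delta)$ be a complex klt singularity of dimension $n$, with local ring $(R,\frm)$. We are concerned with two objects:
\begin{itemize}
\item The space $\Val=\Val_{X,x}$ of real valuations of $\bbC(X)$ centered at $x$, with the topology of pointwise convergence.
\item The \emph{normalized volume} $\hvol(v)=A(v)^n\vol(v)$ of Li \cite{Li18}, where $A$ is the log discrepancy. It is $+\infty$ by definition outside the subset $\Val^*$ where $A$ is finite.
\end{itemize}

The two factors pull in opposite directions: $A$ is lower semicontinuous, while $\vol$ is upper semicontinuous. Li conjectured in \cite[Section 4]{Li18} that $\hvol$ is lower semicontinuous, and showed that the existence of a minimizer would follow. Blum \cite{Blu18} then constructed a minimizer by another method. The conjecture remained open, and it is recorded as \cite[Question 6.24]{LLX20} and \cite[Question 6.20]{Zhu23}. It should not be confused with the semicontinuity of the \emph{minimum} of $\hvol$ in families of singularities, proved in \cite{BL21}.

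We settle the conjecture for every klt singularity.

\begin{theorem}[\ref{thm:failure}, \ref{thm:surfaces}]\label{intro:main}
The function $\hvol$ is lower semicontinuous on $\Val_{X,x}$ if and only if $n\le2$.

If $n\ge3$, then for every $\varepsilon>0$ there is a dense set of divisorial valuations $v\in\Val_{X,x}$, each of which is the limit of a sequence of divisorial valuations $w_i$ with $\hvol(w_i)\le\varepsilon\,\hvol(v)$.
\end{theorem}

The mechanism is already visible on $\bbC^3$. Let $v$ be the monomial valuation with weights $(1,1,3)$ in the coordinates $(z_1,z_2,z_3)$. For $c\in\bbC$, let $w_c$ be the one with weights $(1,2,3)$ in the coordinates $(z_1,z_2-cz_1,z_3)$. Then $w_c(f)=v(f)$ unless $z_2-cz_1$ divides the $v$-initial form of $f$. So $w_c\to v$ along any sequence of distinct values of $c$, whereas
\[
\hvol(w_c)=\frac{6^3}{6}=36<\frac{5^3}{3}=\hvol(v).
\]

Here the valuations $w_c$ move in a pencil, which comes from a transcendental element of the residue field $\kappa(v)$. Under a bound on $A$, the volume can jump only if such an element exists.

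\begin{theorem}[\ref{thm:continuity}, \ref{cor:rational}]\label{intro:volume}
Let $v\in\Val^*$ and $\Lambda>A(v)$. The restriction of $\vol$ to $\{A\le\Lambda\}$ is continuous at $v$ if and only if $\kappa(v)=\bbC$.

Moreover, $\hvol$ is lower semicontinuous at every $v\in\Val$ with $\kappa(v)=\bbC$ or $A(v)=\infty$.
\end{theorem}

At the other valuations the volume does jump, and the question is whether the log discrepancy compensates. Xu and Zhuang \cite{XZ21} attach an invariant $S(v;w)$ to each pair $v,w\in\Val^*$. They prove that $v$ minimizes $\hvol$ if and only if $v$ is \emph{K-semistable}, meaning that $S(v;w)\le A(w)$ for all $w$. We show that semicontinuity at $v$ is governed by the same inequality in the limit $w\to v$.

\begin{theorem}[\ref{thm:criterion}, \ref{thm:cones}]\label{intro:criterion}
The function $\hvol$ is lower semicontinuous at $v\in\Val^*$ if and only if
\[
\limsup_{w\to v,\ w\in\Val^*}\frac{S(v;w)}{A(w)}\le1 .
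\]
For the canonical valuation of the cone over a klt Fano variety $V$, this means the following: for every $\eta>0$, the centers of the prime divisors $F$ over $V$ with $S_V(F)\ge(1+\eta)A_V(F)$ lie in a proper closed subset of $V$.
\end{theorem}

Our main tool is the best constant $\rho$ in an inequality $w\ge\rho v$ between valuations. For $w=\ord_P$ it is, up to sign, the coefficient of $P$ in the \textbf{b}-divisor defined by the valuation ideals of $v$. On smooth varieties, Ro\'e and Urbinati \cite{RU25} use this description to prove that the \textbf{b}-divisor is semicontinuous in $v$, and they use inequalities of the same kind to control it on cones of quasi-monomial valuations. We need estimates on whole neighborhoods in $\Val$, and obtain them by the uniform approximation method of \cite{ELS03,Blu18,BL21}. For Theorem \ref{intro:criterion} we also use the graded sequences of ideals with which Xu and Zhuang join two valuations. The additional step is to replace these sequences by valuations that stay close to $v$.

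Section \ref{sec:prelim} fixes the notation and states the results that we quote. Section \ref{sec:relative} develops the comparison between two valuations. Theorem \ref{intro:volume} is proved in Section \ref{sec:volume}. Section \ref{sec:normalized} contains Theorem \ref{intro:criterion} and the negative part of Theorem \ref{intro:main}, and Section \ref{sec:surfaces} treats surfaces.

\section{Preliminaries on valuations and multiplier ideals}\label{sec:prelim}

Throughout, $\Delta$ is an effective $\bbQ$-divisor, and we shrink $X$ around $x$ when convenient. An inequality between valuations means an inequality between their restrictions to $R$. We write $\fra_\lambda(v)=\{f\in R\mid v(f)\ge\lambda\}$, and define $\fra_{>\lambda}(v)$ similarly. A valuation is \emph{divisorial} if it is a positive multiple of $\ord_E$ for a prime divisor $E$ over $X$.

\subsection{Retractions and log discrepancy}

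We refer to \cite{JM12,BdFFU15} for the following facts. By a \emph{log smooth model} $(Y,D)$ we mean a projective birational morphism $\pi:Y\to X$ with $Y$ smooth, together with a reduced simple normal crossing divisor $D=\sum D_i$. We require that $D$ contain the exceptional locus and the strict transform of $\Delta$, and that $\frm\cO_Y$ define a divisor supported on $D$. The model \emph{resolves} $f\in R\setminus\{0\}$ if $\dv(\pi^*f)$ is supported on $D$.

The \emph{retraction} $r(v)\in\Val$ of $v\in\Val$ is the monomial valuation with weights $v(D_i)$ at the generic point of the smallest stratum of $D$ containing the center of $v$. One has $r(v)\le v$, with equality on every function resolved by $(Y,D)$. In particular, divisorial valuations are dense in $\Val$. The log discrepancy $A=A_{X,\Delta}$ satisfies
\[
A(r(v))=\sum_i v(D_i)A(\ord_{D_i}),\qquad A(v)=\sup_{(Y,D)}A(r(v)).
\]
It is positive and lower semicontinuous. It is related to the log discrepancy $A_Y$ of the smooth variety $Y$ by
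\begin{equation}\label{eq:change}
A(v)=A_Y(v)+\sum_i\bigl(A(\ord_{D_i})-1\bigr)v(D_i).
\end{equation}
For every nonzero ideal sheaf $\frb$ on $X$ or on $Y$, the function $v\mapsto v(\frb)$ is continuous.

\subsection{Volume and Li's estimates}

For every graded sequence $\fra_\bullet$ of $\frm$-primary ideals, the limit of $n!\,\ell(R/\fra_m)/m^n$ exists \cite{LM09,Cut13}. For $\fra_\bullet(v)$ it is the volume $\vol(v)$. By \cite[Theorems 1.1 and 1.2]{Li18} (see \cite[Theorem 2.5]{LLX20} for pairs), there are constants $c_1,c_2>0$ such that every $v\in\Val^*$ satisfies
\begin{gather}
v(\frm)\ord_\frm\le v\le c_1A(v)\ord_\frm,\label{eq:izumi}\\
\hvol(v)\ge c_2\,A(v)/v(\frm).\label{eq:proper}
\end{gather}
Thus $\vol>0$ on $\Val^*$. By \eqref{eq:izumi}, Tychonoff's theorem and the semicontinuity of $A$, the sets
\begin{equation}\label{eq:compact}
\{v\in\Val\mid v(\frm)\ge c,\ A(v)\le\Lambda\},\qquad c,\Lambda>0,
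\end{equation}
are compact.

\subsection{Multiplier ideals}

Let $\cJ(\fra^c)\subseteq R$ denote the multiplier ideal with respect to $(X,\Delta)$. It consists of those $g$ with $u(g)+A(u)>c\,u(\fra)$ for all divisorial valuations $u$ centered on $\Spec R$. By retraction,
\begin{equation}\label{eq:valuative}
v(g)+A(v)\ge c\,v(\fra)\qquad\text{for all }g\in\cJ(\fra^c),\ v\in\Val.
\end{equation}
The same holds for multiplier ideals of $\bbQ$-divisors on a smooth model $Y$, with $A_Y$ in place of $A$. For a graded sequence, $\cJ(\fra_\bullet^c)$ is the largest of the ideals $\cJ(\fra_m^{c/m})$.

We use two formulas. The first follows from Takagi's subadditivity theorem for pairs \cite{Tak13}. There is a nonzero $h\in R$, depending only on $(X,\Delta)$, such that
\begin{equation}\label{eq:subadd}
h\cdot\cJ(\fra^{c+c'})\subseteq\cJ(\fra^c)\cdot\cJ(\fra^{c'})
\end{equation}
for all nonzero ideals $\fra$ and all $c,c'>0$. One may take $h$ in the product of the Jacobian ideal of $X$ with $\cO_X(-k\Delta)$, where $k(K_X+\Delta)$ is Cartier.

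The second is proved in \cite[Section 3.3]{XZ21}, using the summation formula of \cite{Tak06}. Let $\fra_\bullet$ and $\frb_\bullet$ be graded sequences of $\frm$-primary ideals, and let $\frc_m=\sum_{i=0}^m\fra_i\cap\frb_{m-i}$. Then
\begin{equation}\label{eq:sum}
\cJ(\frc_\bullet^\lambda)\subseteq\sum_{\lambda'+\lambda''=\lambda}\cJ(\fra_\bullet^{\lambda'})\cap\cJ(\frb_\bullet^{\lambda''})\qquad\text{for all }\lambda>0 .
\end{equation}

\section{The relative position of two valuations}\label{sec:relative}

\subsection{The comparison constant}

For $v,w\in\Val$, the largest $\rho\ge0$ with $w\ge\rho v$ is
\[
\rho(w,v)=\inf_{f\in\frm\setminus\{0\}}\frac{w(f)}{v(f)}.
\]
It is positive when $v\in\Val^*$, by \eqref{eq:izumi}. A single valuation ideal computes it up to a controlled error.

\begin{proposition}\label{pro:comparison}
For all $v\in\Val^*$, $w\in\Val$ and $\lambda>0$,
\[
\frac{w(\fra_\lambda(v))-w(h)}{\lambda+A(v)}\le\rho(w,v)\le\frac{w(\fra_\lambda(v))}{\lambda}.
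\]
\end{proposition}

\begin{proof}
The upper bound is clear. For the lower bound, let $f\in\frm\setminus\{0\}$ and put $c=(\lambda+A(v))/v(f)$. By \eqref{eq:valuative}, $\cJ(f^c)\subseteq\fra_\lambda(v)$. Since the pair is klt, $f^{\lceil kc\rceil}\in\cJ(f^{kc})$ for every integer $k\ge1$. Hence \eqref{eq:subadd} gives
\[
h^{k-1}f^{\lceil kc\rceil}\in\cJ(f^c)^k\subseteq\fra_\lambda(v)^k.
\]
Apply $w$, divide by $k$ and let $k\to\infty$. We get $w(h)+c\,w(f)\ge w(\fra_\lambda(v))$, which is the required bound for $w(f)/v(f)$.
\end{proof}

\begin{remark}
Let $D_v$ be the nef \textbf{b}-divisor of the sequence $\fra_\bullet(v)$, in the sense of \cite{BdFF12}. Its coefficient along a prime divisor $P$ over $x$ is $-\rho(\ord_P,v)$; see \cite[Section 3]{RU25} for smooth $X$. An inequality $w\ge\rho v$ implies $D_v\le\rho D_w$. So the estimates below control all coefficients of these \textbf{b}-divisors simultaneously.
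\end{remark}

The next lemma is a quantitative form of the strict monotonicity of the volume \cite[Proposition 2.7]{LX20}.

\begin{lemma}\label{lem:drop}
Let $v,w\in\Val$ with $w\ge\theta v$ for some $\theta>0$. Then for every $q\in\frm\setminus\{0\}$,
\[
\vol(w)\le\theta^{1-n}\,\frac{v(q)}{w(q)}\,\vol(v).
\]
\end{lemma}

\begin{proof}
Replacing $v$ by $\theta v$, we may assume $\theta=1$. Put $N(s)=\ell(R/\fra_s(v))$, which vanishes for $s\le0$. Since $(\fra_s(v):q)=\fra_{s-v(q)}(v)$, the ideal $\fra_s(v)+(q)$ has colength $N(s)-N(s-v(q))$. Therefore
\[
\int_0^\lambda\ell\bigl(R/(\fra_s(v)+(q))\bigr)\,ds=\int_{\lambda-v(q)}^\lambda N(s)\,ds
=v(q)\vol(v)\frac{\lambda^n}{n!}+o(\lambda^n).
\]
The same formula holds for $w$, and $\fra_s(v)\subseteq\fra_s(w)$ for all $s$.
\end{proof}

\subsection{The measure associated to a pair of valuations}

The following construction is essentially that of \cite[Section 3]{XZ21}; see also \cite{BLQ24}. We include the argument to fix the form in which we use it.

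Let $v,w\in\Val^*$. Filter each finite-dimensional space $\fra_\alpha(v)/\fra_{>\alpha}(v)$ by the images of the ideals $\fra_\alpha(v)\cap\fra_\beta(w)$. Choose a basis compatible with this filtration, and lift each of its members to $R$ with the largest possible value of $w$. Such lifts exist because $w\le v/\rho(v,w)$ and $w$ takes finitely many values on $R$ in each bounded interval. We call the resulting family $(f_i)$ \emph{adapted} to $(v,w)$, and write $\alpha_i=v(f_i)$, $\beta_i=w(f_i)$.

\begin{lemma}\label{lem:measure}
There is a probability measure $\mu=\mu_{v,w}$ on $[\rho(w,v),\rho(v,w)^{-1}]$ with the following properties.
\begin{enumerate}
\item $\vol(w)=\vol(v)\int\tau^{-n}\,d\mu(\tau)$.
\item If $u\in\Val$ and $u\ge(1-t)v+tw$ for some $t\in[0,1]$, then
\[
\vol(u)\le\vol(v)\int(1-t+t\tau)^{-n}\,d\mu(\tau).
\]
\item For every adapted family,
\[
\lim_{M\to\infty}\frac{\sum_{\alpha_i<M}\beta_i}{\sum_{\alpha_i<M}\alpha_i}=\int\tau\,d\mu(\tau).
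\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f$ be a linear combination of finitely many $f_i$, with nonzero coefficients. Clearly $v(f)=\min\alpha_i$. We also have $w(f)=\beta:=\min\beta_i$. Indeed, let $f'$ be the sum of the terms with $\beta_i=\beta$. The $v$-initial form of $f'$ has filtration level exactly $\beta$, so $w(f')\le\beta$. Hence $w(f)=w(f')=\beta$.

The $f_i$ span $R$ modulo every $\fra_\lambda(v)$, hence modulo every $\frm$-primary ideal by \eqref{eq:izumi}. It follows that the colengths of $\fra_\alpha(v)$, $\fra_\beta(w)$ and $\fra_\alpha(v)\cap\fra_\beta(w)$ count the indices with $\alpha_i<\alpha$, with $\beta_i<\beta$, and with at least one of these two properties, respectively.

Consider the measures $\nu_\lambda=n!\,\lambda^{-n}\sum_i\delta_{(\alpha_i/\lambda,\beta_i/\lambda)}$ on $[0,\infty)^2$. By inclusion--exclusion and the existence of volumes of graded sequences, $\nu_\lambda([0,s)\times[0,s'))$ converges as $\lambda\to\infty$ for all $s,s'>0$. So $\nu_\lambda$ converges vaguely to a locally finite measure $\nu$, independent of the adapted family. The measure $\nu$ is homogeneous of degree $n$, it is supported in the cone $\rho(w,v)\alpha\le\beta\le\alpha/\rho(v,w)$, and $\nu(\{\alpha<1\})=\vol(v)$. In the coordinates $\alpha$ and $\tau=\beta/\alpha$ it therefore has the form
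\[
\nu=\vol(v)\,n\alpha^{n-1}d\alpha\otimes\mu
\]
for a probability measure $\mu$.

Evaluating $\nu$ on $\{\beta<1\}$ gives (1). In (2), the space $R/\fra_\lambda(u)$ is spanned by those $f_i$ with $(1-t)\alpha_i+t\beta_i<\lambda$, so we evaluate $\nu$ on $\{(1-t)\alpha+t\beta<1\}$. Integrating $\beta$ and $\alpha$ over $\{\alpha<1\}$ gives (3). In each case the region meets the cone in a bounded set and has $\nu$-negligible boundary, which justifies passing to the limit.
\end{proof}

\begin{definition}
For $v,w\in\Val^*$ we set $S(v;w)=A(v)\int\tau\,d\mu_{v,w}(\tau)$.
\end{definition}

By Lemma \ref{lem:measure}(3), this is the invariant of \cite[Section 3.1]{XZ21}.

\subsection{Interpolation}

The function $(1-t)v+tw$ is usually not a valuation. The next result provides a substitute. Its last inequality is what will keep this substitute in a prescribed neighborhood of $v$.

\begin{proposition}\label{pro:interpolation}
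Let $v,w\in\Val^*$ with $w\ge\theta v$, where $0<\theta\le1$. Let $t\in(0,1)$ and put $A_t=(1-t)A(v)+tA(w)$. For every $f\in\frm\setminus\{0\}$ and every $\varepsilon>0$ there is $u\in\Val$ such that
\[
u\ge(1-t)v+tw,\qquad A(u)\le A_t+\varepsilon,\qquad u(f)\le\frac{w(f)}{\theta}+\varepsilon.
\]
\end{proposition}

\begin{proof}
Write $\psi=(1-t)v+tw$, and let $\cF^\gamma$ be the ideal generated by all $q\in R$ with $\psi(q)\ge\gamma$. Fix an integer $N\ge(A_t+\varepsilon)/\varepsilon$ and put
\[
g=f^N,\qquad\gamma_0=\sup\{\gamma\mid g\in\cF^\gamma\},\qquad\lambda=\gamma_0+A_t+\varepsilon.
\]
Since $\psi\le w/\theta$, we have $\cF^\gamma\subseteq\fra_{\theta\gamma}(w)$, and so $\gamma_0\le Nw(f)/\theta$.

Apply \eqref{eq:sum} to $\fra_m=\fra_m((1-t)v)$ and $\frb_m=\fra_m(tw)$. By \eqref{eq:valuative}, every $q\in\cJ(\fra_\bullet^{\lambda'})\cap\cJ(\frb_\bullet^{\lambda''})$ satisfies
\[
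(1-t)v(q)\ge\lambda'-(1-t)A(v),\qquad t\,w(q)\ge\lambda''-tA(w).
\]
Hence $\cJ(\frc_\bullet^\lambda)\subseteq\cF^{\lambda-A_t}=\cF^{\gamma_0+\varepsilon}$. In particular $g\notin\cJ(\frc_m^{\lambda/m})$ for all $m\ge1$. So for each $m$ there is a divisorial valuation $u_m$ with
\[
A(u_m)+u_m(g)\le\frac{\lambda}{m}\,u_m(\frc_m).
\]
The left side is positive and $\frc_m$ is $\frm$-primary, so $u_m$ is centered at $x$. After rescaling, $u_m$ belongs to
\[
K_m=\{u\in\Val\mid u(\frc_m)\ge m,\ A(u)+u(g)\le\lambda\}.
\]
Each $K_m$ is a closed subset of a set of the form \eqref{eq:compact}. Also $K_{km}\subseteq K_m$, because $\frc_m^k\subseteq\frc_{km}$. By compactness, some $u$ lies in all the $K_m$.

For $q\in R\setminus\{0\}$ and $k\ge1$, we have $q^k\in\frc_m$ with $m=\lfloor k(1-t)v(q)\rfloor+\lfloor kt\,w(q)\rfloor$. Letting $k\to\infty$ gives $u\ge\psi$. This implies $u(g)\ge\gamma_0$, and so $A(u)\le\lambda-\gamma_0=A_t+\varepsilon$. Finally,
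\[
Nu(f)=u(g)\le\lambda\le Nw(f)/\theta+A_t+\varepsilon,
\]
which gives the last inequality by the choice of $N$.
\end{proof}

\section{Continuity properties of the volume}\label{sec:volume}

\subsection{Uniform estimates near a valuation}

\begin{proposition}\label{pro:uniform}
Let $v\in\Val^*$ and $0<\theta<1$.
\begin{enumerate}
\item There is a neighborhood of $v$ in which every $w$ satisfies $w\ge\theta v$.
\item If $\kappa(v)=\bbC$, then for every $\Lambda>0$ there is a neighborhood of $v$ in which every $w$ with $A(w)\le\Lambda$ satisfies $v\ge\theta w$.
\end{enumerate}
\end{proposition}

\begin{proof}
For fixed $\lambda$, the lower bound in Proposition \ref{pro:comparison} is a continuous function of $w$. Its value at $w=v$ is at least $(\lambda-v(h))/(\lambda+A(v))$, which exceeds $\theta$ for large $\lambda$. This proves (1).

For (2), choose $\lambda$ with $(\lambda-v(h))/(\lambda+\Lambda)\ge\theta$. Since $\kappa(v)=\bbC$, every quotient $\fra_\alpha(v)/\fra_{>\alpha}(v)$ has dimension at most one. So $R/\fra_\lambda(v)$ has a basis represented by elements $f_1,\dots,f_N$ with pairwise distinct values. Choose $\lambda'$ with $\max v(f_i)<\lambda'<\lambda$. Let $U$ be the set of those $w$ for which the numbers $w(f_i)$ are pairwise distinct and smaller than $\lambda'$, and $w(\fra_\lambda(v))>\lambda'$. It is an open neighborhood of $v$.

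Let $w\in U$. Every $f\notin\fra_\lambda(v)$ is the sum of a nontrivial linear combination of the $f_i$ and an element of $\fra_\lambda(v)$, so $w(f)<\lambda'$. Thus $\fra_\lambda(w)\subseteq\fra_\lambda(v)$. If $A(w)\le\Lambda$, Proposition \ref{pro:comparison} with $v$ and $w$ exchanged gives
\[
\rho(v,w)\ge\frac{\lambda-v(h)}{\lambda+A(w)}\ge\theta.\qedhere
\]
\end{proof}

\subsection{Valuations moving in a pencil}

\begin{definition}
A \emph{pencil of degree $d$} for $v\in\Val$ is a pair $f,g\in\frm\setminus\{0\}$ such that $v(f)=v(g)=d$ and the class of $f/g$ in $\kappa(v)$ is transcendental over $\bbC$.
\end{definition}

A pencil exists if and only if $\kappa(v)\ne\bbC$.

\begin{proposition}\label{pro:pencil}
Suppose that $v\in\Val^*$ has a pencil of degree $d$, and let $t,\varepsilon>0$. Then every neighborhood of $v$ contains a quasi-monomial valuation $w$ with
\[
A(w)\le A(v)+t,\qquad\vol(w)\le(1+\varepsilon)\frac{d}{d+t}\vol(v).
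\]
If $v=b\ord_E$ and $t\in b\bbQ$, then $v$ is the limit of a sequence of divisorial valuations satisfying these inequalities with $\varepsilon=0$.
\end{proposition}

\begin{proof}
Let $(f,g)$ be the pencil, and choose $0<\theta<1$ with $\theta^{1-n}\le1+\varepsilon$. By Proposition \ref{pro:uniform} we may assume that $w\ge\theta v$ throughout the given neighborhood $U$. There are nonzero $g_1,\dots,g_k\in R$ such that $U$ contains every $w$ with $w(g_j)=v(g_j)$ for all $j$. Choose a log smooth model $(Y,D)$ which resolves $f$, $g$ and the $g_j$, and on which $\varphi=f/g$ is a morphism to $\bbP^1$.

Let $Z$ be the smallest stratum of $D$ containing the center of $v$. It lies over $x$, so it is projective. Since $v$ is trivial on $\bbC(\varphi)$, its center dominates $\bbP^1$, and hence $\varphi(Z)=\bbP^1$. Let $c\in\bbC$ be general and put $H=\varphi^{-1}(c)$. Then $D+H$ is reduced with simple normal crossings, and $H$ meets $Z$.

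Let $w$ be the monomial valuation at the generic point of a component of $Z\cap H$, with weights $v(D_i)$ along the $D_i$ containing $Z$ and weight $t$ along $H$. It agrees with $v$ on all functions resolved by $(Y,D)$, so $w\in U$. The components of $H$ have log discrepancy $1$, so $A(w)=A(r(v))+t\le A(v)+t$. The element $q=f-cg=g(\varphi-c)$ satisfies $v(q)=d$ and $w(q)=d+t$. Lemma \ref{lem:drop} now bounds $\vol(w)$ as required.

If $v=b\ord_E$, fix one model as above on which $E$ is a component of $D$, so that $Z=E$. Perform the construction for distinct general values $c_1,c_2,\dots$. The resulting valuations $w_i$ are divisorial when $t\in b\bbQ$. They satisfy $w_i\ge r(w_i)=v$, so Lemma \ref{lem:drop} applies with $\theta=1$. Their centers are distinct prime divisors of $E$. For a given $p\in R\setminus\{0\}$, only finitely many of these lie in the support of $\dv(\pi^*p)-\ord_E(p)E$. Hence $w_i(p)=v(p)$ for $i\gg0$, and $w_i\to v$.
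\end{proof}

\subsection{Characterization of the points of continuity}

\begin{theorem}\label{thm:continuity}
Let $v\in\Val^*$ and $\Lambda>A(v)$. The following are equivalent:
\begin{enumerate}
\item $\kappa(v)=\bbC$.
\item $\sup_{f\in\frm\setminus\{0\}}|w(f)/v(f)-1|$ tends to $0$ as $w\to v$ in $\{A\le\Lambda\}$.
\item The restriction of $\vol$ to $\{A\le\Lambda\}$ is continuous at $v$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{pro:uniform} shows that (1) implies (2). If $\theta v\le w\le\theta^{-1}v$, then $\theta^n\vol(v)\le\vol(w)\le\theta^{-n}\vol(v)$, so (2) implies (3). If (1) fails, then so does (3), by Proposition \ref{pro:pencil} with $t=\Lambda-A(v)$ and the positivity of $\vol(v)$.
\end{proof}

\begin{corollary}\label{cor:rational}
The function $\hvol$ is lower semicontinuous at every $v\in\Val$ with $\kappa(v)=\bbC$ or $A(v)=\infty$.
\end{corollary}

\begin{proof}
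Suppose that a net $(w_i)$ converges to $v$ and that $\hvol(w_i)\le M<\infty$ for all $i$. By \eqref{eq:proper}, $A(w_i)$ is eventually bounded, so $A(v)\le\liminf A(w_i)<\infty$. Thus no such net exists if $A(v)=\infty$. If $\kappa(v)=\bbC$, Theorem \ref{thm:continuity} gives $\vol(w_i)\to\vol(v)$, and therefore $\hvol(v)\le M$.
\end{proof}

\section{The normalized volume and its semicontinuity}\label{sec:normalized}

\subsection{Failure in dimension at least three}

If $v\in\Val^*$ has a pencil of degree $d$, Proposition \ref{pro:pencil} gives
\[
\liminf_{w\to v}\hvol(w)\le\Bigl(1+\frac{t}{A(v)}\Bigr)^n\frac{d}{d+t}\,\hvol(v)\qquad\text{for all }t>0.
\]
Differentiating at $t=0$ shows that semicontinuity fails as soon as $A(v)>nd$. When $n\ge3$ there is room to increase $A(v)$ while keeping $d$ fixed.

\begin{theorem}\label{thm:failure}
Assume $n\ge3$ and let $\varepsilon>0$. Every nonempty open set $U\subseteq\Val$ contains a divisorial valuation $v$ which is the limit of a sequence of divisorial valuations $w_i$ with $\hvol(w_i)\le\varepsilon\,\hvol(v)$.
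\end{theorem}

\begin{proof}
Choose $v_0=b\ord_E\in U$, and nonzero $g_1,\dots,g_k\in R$ such that $U$ contains every valuation agreeing with $v_0$ on the $g_j$. The field $\kappa(v_0)=\bbC(E)$ has transcendence degree $n-1\ge2$. So there are $f_1,f_2,g\in\frm$, all of the same value $d$, such that $\varphi_1=f_1/g$ and $\varphi_2=f_2/g$ restrict to algebraically independent functions on $E$.

Take a log smooth model $(Y,D)$ resolving $f_1,f_2,g$ and the $g_j$, on which $E$ is a component of $D$ and $\varphi_1,\varphi_2$ are morphisms. Then $(\varphi_1,\varphi_2):E\to\bbP^1\times\bbP^1$ is surjective. Let $H$ be a general fiber of $\varphi_1$. Some component $Z$ of $E\cap H$ is mapped onto $\bbP^1$ by $\varphi_2$.

For positive $s\in b\bbQ$, let $v$ be the monomial valuation at the generic point of $Z$ with weight $b$ along $E$ and weight $s$ along $H$. It is divisorial, and it agrees with $v_0$ on the functions resolved by $(Y,D)$. Thus $v\in U$ and $v(f_2)=v(g)=d$. Since $\varphi_2$ is not constant on $Z$, the pair $(f_2,g)$ is a pencil of degree $d$ for $v$. Moreover $A(v)=A(v_0)+s$.

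Proposition \ref{pro:pencil} with $t=A(v)$ now gives divisorial valuations $w_i\to v$ with
\[
\hvol(w_i)\le\frac{2^nd}{d+A(v)}\,\hvol(v)\le\frac{2^nd}{s}\,\hvol(v).
\]
It remains to choose $s\ge2^nd/\varepsilon$.
\end{proof}

\begin{example}
On $\bbC^n$ with $n\ge3$ and $\Delta=0$, let $v_s$ be the monomial valuation with weights $(1,\dots,1,1+s)$, where $s>0$. The pair $(z_1,z_2)$ is a pencil of degree $1$, and $A(v_s)=n+s>n$. So $\hvol$ is not lower semicontinuous at any $v_s$. As $s\to0$, the value $\hvol(v_s)$ tends to the minimum $n^n$. Hence the conjecture is not repaired by restricting to valuations of nearly minimal normalized volume.
\end{example}

\subsection{Generic K-semistability}

\begin{definition}
We call $v\in\Val^*$ \emph{generically K-semistable} if for every $\eta>0$ there is a neighborhood $U$ of $v$ such that $S(v;w)\le(1+\eta)A(w)$ for all $w\in U\cap\Val^*$.
\end{definition}

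\begin{theorem}\label{thm:criterion}
The function $\hvol$ is lower semicontinuous at $v\in\Val^*$ if and only if $v$ is generically K-semistable.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:measure}(1) and Jensen's inequality,
\[
\hvol(w)\ge\Bigl(\frac{A(w)}{S(v;w)}\Bigr)^n\hvol(v)\qquad\text{for all }w\in\Val^*.
\]
So generic K-semistability implies lower semicontinuity.

Conversely, suppose that for some $\eta>0$ every neighborhood of $v$ contains a $w\in\Val^*$ with $S(v;w)>(1+\eta)A(w)$. Write $a=A(v)$. For any such $w$, put $\mu=\mu_{v,w}$ and $\sigma=a\tau/A(w)$. Then $\int\sigma\,d\mu>1+\eta$. By \eqref{eq:izumi}, $0\le\sigma\le c_1a/v(\frm)$ on the support of $\mu$. Hence there is a constant $K$, independent of $w$, such that on this support
\[
(1-s+s\sigma)^{-n}\le1-ns(\sigma-1)+Ks^2\qquad\text{for }0\le s\le1/2.
\]
Fix $s\in(0,1/2]$ with $Ks\le n\eta/2$, and set $\zeta=ns\eta/4$. Both numbers are independent of $w$, and
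\[
\int(1-s+s\sigma)^{-n}d\mu\le1-2\zeta.
\]
Choose $t\in(0,1)$ with $tA(w)=sA_t$, where $A_t=(1-t)a+tA(w)$. Then $(1-t+t\tau)/A_t=(1-s+s\sigma)/a$, so
\begin{equation}\label{eq:gain}
A_t^n\vol(v)\int(1-t+t\tau)^{-n}d\mu\le(1-2\zeta)\,\hvol(v).
\end{equation}

Now let $g_1,\dots,g_k\in\frm\setminus\{0\}$, let $f$ be their product, and let $0<\theta<1$. By Proposition \ref{pro:uniform} we can choose $w$ as above with $w\ge\theta v$ and $w(f)<v(f)/\theta$. Apply Proposition \ref{pro:interpolation} with $\varepsilon$ sufficiently small. By Lemma \ref{lem:measure}(2) and \eqref{eq:gain}, the resulting valuation $u$ satisfies
\[
\hvol(u)\le(1-\zeta)\,\hvol(v),\qquad u\ge\theta v,\qquad u(f)\le\theta^{-2}v(f).
\]
The nonnegative numbers $u(g_j)-\theta v(g_j)$ add up to $u(f)-\theta v(f)$. Therefore
\[
0\le u(g_j)-\theta v(g_j)\le(\theta^{-2}-\theta)\,v(f)\qquad\text{for all }j.
\]
The $g_j$ are arbitrary and $\theta$ can be arbitrarily close to $1$. So every neighborhood of $v$ contains a valuation $u$ with $\hvol(u)\le(1-\zeta)\hvol(v)$.
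\end{proof}

\subsection{Divisorial valuations and Fano cones}

Assume $n\ge2$. Let $(Y,D)$ be a log smooth model, $E$ a component of $D$ with $\pi(E)=x$, and $v=\ord_E$. Put
\[
W_m=\fra_m(v)/\fra_{m+1}(v)\subseteq H^0(E,\cO_E(-mE)).
\]
For $M\gg0$, choose elements $f_i\in R$ whose initial forms are a homogeneous basis of $\bigoplus_{m<M}W_m$, and write
\begin{equation}\label{eq:basis}
\Gamma=\frac{\sum_i\dv(f_i)}{\sum_iv(f_i)},\qquad\pi^*\Gamma=E+\widetilde\Gamma,\qquad B=\widetilde\Gamma|_E.
\end{equation}
The $\bbQ$-divisor $\widetilde\Gamma$ is effective and does not contain $E$. We call $B$ an \emph{$M$-basis divisor}. Note that $B\sim_\bbQ-E|_E$ for every $M$.

The next proposition adapts the adjunction argument of \cite{AZ22,XZ21}. The difference is that its hypothesis concerns only an open subset of $E$, although valuations close to $v$ may be centered outside that subset.

\begin{proposition}\label{pro:adjunction}
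Suppose that for every rational $c$ with $0<c<A(v)$ there is a dense open set $E^\circ\subseteq E$ with the following property: for all $M\gg0$ and all $M$-basis divisors $B$, the pair $(E,cB)$ is klt on $E^\circ$. Then $v$ is generically K-semistable.
\end{proposition}

\begin{proof}
Write $a=A(v)$ and fix $c$. Let $\frb\subseteq\cO_Y$ be the radical ideal of $E\setminus E^\circ$. All the divisors $cB$ have the same numerical class. So by \cite[Proposition 9.4.26]{Laz04} there is one ample line bundle $L$ on $E$ such that every $\cJ(E,cB)\otimes L$ is globally generated.

The effective Nullstellensatz of \cite{EL99} gives an integer $k=k(E,L)$ such that $(\sqrt J)^k\subseteq J$ whenever $J$ is an ideal sheaf with $J\otimes L$ globally generated. For $M\gg0$ the ideal $\cJ(E,cB)$ is trivial on $E^\circ$, and hence
\[
\frb^k\cO_E\subseteq\cJ(E,cB)\subseteq\cJ\bigl(Y,(1-s)E+c\widetilde\Gamma\bigr)\cdot\cO_E
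\]
for all rational $s\in(0,1)$. The second inclusion is the restriction theorem, in the form given by the proof of \cite[Theorem 9.5.1]{Laz04}.

For $0<\varepsilon<1/(k+1)$, the conditions
\[
w(E)>1-\varepsilon,\qquad w(\frb)<\varepsilon,\qquad w(D-E)<\varepsilon
\]
define a neighborhood of $v$. Let $w\in\Val^*$ belong to it, and let $\xi\in E$ be its center on $Y$. Choose $g\in\frb_\xi$ with $w(g)=w(\frb)$. By the inclusions above, there is $q\in\cJ(Y,(1-s)E+c\widetilde\Gamma)_\xi$ congruent to $g^k$ modulo the ideal of $E$. Since $kw(g)<w(E)$, we have $w(q)=kw(g)<k\varepsilon$. Applying \eqref{eq:valuative} on $Y$ and letting $s\to0$, we obtain
\[
A_Y(w)+k\varepsilon\ge w(E)+c\,w(\widetilde\Gamma).
\]
By \eqref{eq:change}, $A(w)\ge A_Y(w)+(a-1)w(E)-\varepsilon$. Therefore
\[
A(w)+(k+1)\varepsilon\ge a\,w(E)+c\,w(\widetilde\Gamma)\ge c\,w(\Gamma).
\]

Take the $f_i$ in \eqref{eq:basis} from a family adapted to $(v,w)$. By Lemma \ref{lem:measure}(3), $w(\Gamma)\to S(v;w)/a$ as $M\to\infty$. Since $A(w)\ge a\,w(E)>a(1-\varepsilon)$, we conclude that
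\[
\frac{S(v;w)}{A(w)}\le\frac ac\Bigl(1+\frac{(k+1)\varepsilon}{a(1-\varepsilon)}\Bigr).
\]
The right side is as close to $1$ as we wish if we first take $c$ close to $a$, and then $\varepsilon$ small.
\end{proof}

Let now $V$ be a klt Fano variety of dimension $n-1$, and let $r$ be a positive integer such that $L=-rK_V$ is Cartier. The vertex $x$ of the cone $X=\Spec\bigoplus_{m\ge0}H^0(V,mL)$ is a klt singularity. The grading defines the \emph{canonical valuation} $\ord_V$, with $A(\ord_V)=1/r$ \cite[Section 3.1]{Kol13}. For a prime divisor $F$ over $V$, put as usual
\[
S_V(F)=\frac{1}{(-K_V)^{n-1}}\int_0^\infty\vol(-K_V-tF)\,dt.
\]

We recall three facts from \cite[Sections 2 and 3]{BJ20}. Let $N_m=h^0(V,mL)$, and let $S_m(F)$ be the maximum of $\sum_j\ord_F(s_j)/(mN_m)$ over all bases $(s_j)$ of $H^0(V,mL)$.
\begin{itemize}
\item $S_m(F)\to rS_V(F)$ as $m\to\infty$.
\item $S_m(F)\le nrS_V(F)$ for every $m$ with $N_m>0$.
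\item For every $\eta>0$ there is $m_0$, independent of $F$, such that $S_m(F)\le(1+\eta)rS_V(F)$ for $m\ge m_0$.
\end{itemize}

\begin{theorem}\label{thm:cones}
The function $\hvol$ is lower semicontinuous at $\ord_V$ if and only if, for every $\eta>0$, the centers of the prime divisors $F$ over $V$ with $S_V(F)\ge(1+\eta)A_V(F)$ lie in a proper closed subset of $V$.
\end{theorem}

\begin{proof}
Write $v=\ord_V$ and $a=1/r$. Let $E\to V$ be a log resolution, and let $Y$ be the total space of the pullback of $L^{-1}$, with zero section $E$. Then $v=\ord_E$ and $W_m=H^0(V,mL)$.

Assume the condition on centers. Given $c<a$, choose $\eta>0$ with $cr(1+\eta)^2<1$. Let $V^\circ$ be a dense open set over which $E\to V$ is an isomorphism, and which is disjoint from the centers associated with $\eta$. Every $M$-basis divisor satisfies
\[
\ord_F(B)\le\frac{\sum_{m<M}mN_mS_m(F)}{\sum_{m<M}mN_m}.
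\]
The total weight of any fixed set of terms in this average tends to zero. So the second and third facts give $\ord_F(B)\le(1+\eta)rS_V(F)$ for $M\gg0$, uniformly in $F$ and $B$. If the center of $F$ meets $V^\circ$, it follows that
\[
c\ord_F(B)\le cr(1+\eta)^2A_V(F)<A_V(F).
\]
Thus Proposition \ref{pro:adjunction} and Theorem \ref{thm:criterion} apply.

Conversely, assume that the condition fails for some $\eta$. For each $F$ with $S_V(F)\ge(1+\eta)A_V(F)$, define $w_F\in\Val$ by
\[
w_F\Bigl(\sum_ms_m\Bigr)=\min_{s_m\ne0}\Bigl(m+\frac{\ord_F(s_m)}{A_V(F)}\Bigr),\qquad s_m\in H^0(V,mL).
\]
If the resolution $E$ contains $F$ as a divisor, then $w_F$ is monomial on $Y$, with weight $1$ along the zero section and weight $1/A_V(F)$ along the preimage of $F$. So $A(w_F)=a+1$. Bases of the spaces $H^0(V,mL)$ compatible with $\ord_F$ form a family adapted to $(v,w_F)$. Hence Lemma \ref{lem:measure}(3) and the first fact give
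\[
S(v;w_F)=a+\frac{S_V(F)}{A_V(F)}\ge\Bigl(1+\frac{\eta}{a+1}\Bigr)A(w_F).
\]
We have $w_F(g)=v(g)$ whenever the center of $F$ is not contained in the zero locus of the lowest degree component of $g$. By assumption, this can be arranged for any finite set of nonzero elements $g$. So every neighborhood of $v$ contains some $w_F$, and $v$ is not generically K-semistable. We conclude by Theorem \ref{thm:criterion}.
\end{proof}

\begin{example}
Let $V$ be the blowup of $\bbP^2$ at a point, with $r=1$, and let $F$ be any fiber of its ruling. The volume of $-K_V-tF$ is $8-4t$ on $[0,1]$ and $(3-t)^2$ on $[1,3]$. So $S_V(F)=13/12$, while $A_V(F)=1$. The fibers cover $V$, and hence $\hvol$ is not lower semicontinuous at $\ord_V$. Here $A(\ord_V)=1$ and every pencil has degree at least $1$, so the test $A(v)>nd$ does not detect this failure.
\end{example}

\section{The case of surfaces}\label{sec:surfaces}

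On a surface, the divisor $E$ of Proposition \ref{pro:adjunction} is a curve, and the hypothesis reduces to the inequality $A(\ord_E)\vol(\ord_E)\le2$. Adjunction shows that this inequality always holds. For a smooth point without boundary, one can also work on the valuative tree \cite{FJ04}, where both factors of $\hvol$ are explicit. The argument below covers all klt pairs.

\begin{theorem}\label{thm:surfaces}
If $n\le2$, then $\hvol$ is lower semicontinuous on $\Val_{X,x}$.
\end{theorem}

\begin{proof}
If $n=1$ the function is constant, so let $n=2$. By Corollary \ref{cor:rational}, we need only consider valuations with $\kappa(v)\ne\bbC$. On a surface these are divisorial \cite[Chapter VI, \S14]{ZS60}. After rescaling, we may assume $v=\ord_E$ for an exceptional curve $E$ on a log smooth model $Y$. Write $a=A(v)$ and $e=\vol(v)$.

The singularity $x\in X$ is rational. By \cite{Lip69}, the exceptional curves other than $E$ can be contracted. This gives a projective birational morphism $\pi':Y'\to X$, with $Y'$ normal and $\bbQ$-factorial, whose only exceptional curve is the image $E'$ of $E$. The divisor $-E'$ is $\pi'$-ample, so $\fra_m(v)\cO_{Y'}=\cO_{Y'}(-mE')$ for sufficiently divisible $m$. Hence $e=-E'^2$.

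Let $\Delta'$ be the strict transform of $\Delta$. Intersecting
\[
K_{Y'}+\Delta'+E'=\pi'^*(K_X+\Delta)+aE'
\]
with $E'$ gives $-ae\ge(K_{Y'}+E')\cdot E'$. The right side is at least $-2$, by adjunction and the effectivity of the different \cite[Section 4.1]{Kol13}. Thus
\begin{equation}\label{eq:two}
ae\le2.
\end{equation}

Let $E^\circ\subseteq E$ be the complement of the other exceptional curves, and let $p\in E^\circ$. If $v(f)=m$, then the effective divisor $\dv(\pi'^*f)-mE'$ has intersection number $me$ with $E'$. So every nonzero element of $W_m$ vanishes to order at most $me$ at $p$. For $0\le j\le me$, the elements of order at least $j$ therefore form a subspace of dimension at most $\lfloor me\rfloor-j+1$. Hence the orders at $p$ of the members of any basis of $W_m$ add up to at most $me(me+1)/2$.

On the other hand, $\sum_{m<M}\dim W_m=eM^2/2+o(M^2)$, and so $\sum_{m<M}m\dim W_m=eM^3/3+o(M^3)$. Every $M$-basis divisor thus satisfies
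\[
\mult_pB\le\frac{e^2M^3/6+O(M^2)}{eM^3/3+o(M^3)}=\frac e2+o(1)\le\frac1a+o(1),
\]
by \eqref{eq:two}, with error terms independent of $p$ and $B$. For each $c<a$, the pair $(E,cB)$ is then klt on $E^\circ$ for all $M\gg0$. Proposition \ref{pro:adjunction} and Theorem \ref{thm:criterion} finish the proof.
\end{proof}

{\footnotesize
\begin{thebibliography}{BdFFU15}

\bibitem[AZ22]{AZ22} H. Abban and Z. Zhuang. K-stability of Fano varieties via admissible flags. \emph{Forum Math. Pi} 10 (2022), e15.

\bibitem[Blu18]{Blu18} H. Blum. Existence of valuations with smallest normalized volume. \emph{Compos. Math.} 154 (2018), 820--849.

\bibitem[BJ20]{BJ20} H. Blum and M. Jonsson. Thresholds, valuations, and K-stability. \emph{Adv. Math.} 365 (2020), 107062.

\bibitem[BL21]{BL21} H. Blum and Y. Liu. The normalized volume of a singularity is lower semicontinuous. \emph{J. Eur. Math. Soc.} 23 (2021), 1225--1256.

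\bibitem[BLQ24]{BLQ24} H. Blum, Y. Liu and L. Qi. Convexity of multiplicities of filtrations on local rings. \emph{Compos. Math.} 160 (2024), 878--914.

\bibitem[BdFF12]{BdFF12} S. Boucksom, T. de Fernex and C. Favre. The volume of an isolated singularity. \emph{Duke Math. J.} 161 (2012), 1455--1520.

\bibitem[BdFFU15]{BdFFU15} S. Boucksom, T. de Fernex, C. Favre and S. Urbinati. Valuation spaces and multiplier ideals on singular varieties. In \emph{Recent advances in algebraic geometry}, London Math. Soc. Lecture Note Ser. 417 (2015), 29--51.

\bibitem[Cut13]{Cut13} S. D. Cutkosky. Multiplicities associated to graded families of ideals. \emph{Algebra Number Theory} 7 (2013), 2059--2083.

\bibitem[EL99]{EL99} L. Ein and R. Lazarsfeld. A geometric effective Nullstellensatz. \emph{Invent. Math.} 137 (1999), 427--448.

\bibitem[ELS03]{ELS03} L. Ein, R. Lazarsfeld and K. E. Smith. Uniform approximation of Abhyankar valuation ideals in smooth function fields. \emph{Amer. J. Math.} 125 (2003), 409--440.

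\bibitem[FJ04]{FJ04} C. Favre and M. Jonsson. \emph{The valuative tree}. Lecture Notes in Math. 1853, Springer, 2004.

\bibitem[JM12]{JM12} M. Jonsson and M. Musta\c{t}\u{a}. Valuations and asymptotic invariants for sequences of ideals. \emph{Ann. Inst. Fourier} 62 (2012), 2145--2209.

\bibitem[Kol13]{Kol13} J. Koll\'ar. \emph{Singularities of the minimal model program}. Cambridge Tracts in Math. 200, 2013.

\bibitem[Laz04]{Laz04} R. Lazarsfeld. \emph{Positivity in algebraic geometry II}. Springer, 2004.

\bibitem[LM09]{LM09} R. Lazarsfeld and M. Musta\c{t}\u{a}. Convex bodies associated to linear series. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 42 (2009), 783--835.

\bibitem[Li18]{Li18} C. Li. Minimizing normalized volumes of valuations. \emph{Math. Z.} 289 (2018), 491--513. arXiv:1511.08164.

\bibitem[LLX20]{LLX20} C. Li, Y. Liu and C. Xu. A guided tour to normalized volume. In \emph{Geometric analysis}, Progr. Math. 333 (2020), 167--219. arXiv:1806.07112.

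\bibitem[LX20]{LX20} C. Li and C. Xu. Stability of valuations and Koll\'ar components. \emph{J. Eur. Math. Soc.} 22 (2020), 2573--2627.

\bibitem[Lip69]{Lip69} J. Lipman. Rational singularities, with applications to algebraic surfaces and unique factorization. \emph{Publ. Math. IH\'ES} 36 (1969), 195--279.

\bibitem[RU25]{RU25} J. Ro\'e and S. Urbinati. \textbf{b}-divisorial valuations and Berkovich positivity functions. arXiv preprint, 2025.

\bibitem[Tak06]{Tak06} S. Takagi. Formulas for multiplier ideals on singular varieties. \emph{Amer. J. Math.} 128 (2006), 1345--1362.

\bibitem[Tak13]{Tak13} S. Takagi. A subadditivity formula for multiplier ideals associated to log pairs. \emph{Proc. Amer. Math. Soc.} 141 (2013), 93--102.

\bibitem[XZ21]{XZ21} C. Xu and Z. Zhuang. Uniqueness of the minimizer of the normalized volume function. \emph{Camb. J. Math.} 9 (2021), 149--176.

\bibitem[ZS60]{ZS60} O. Zariski and P. Samuel. \emph{Commutative algebra, Vol. II}. Van Nostrand, 1960.

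\bibitem[Zhu23]{Zhu23} Z. Zhuang. Stability of klt singularities. arXiv:2307.10525.

\end{thebibliography}
}

\end{document}
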